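\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\D}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Coh}{\operatorname{H}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\opp}{\operatorname{op}}
\newcommand{\LTensor}{\stackrel{\operatorname{L}}{\otimes}}
\newcommand{\recollement}[3]{%
\xymatrix{
  #1 \ar[rr]^{i_*} & &
  #2 \ar[rr]^{j^*}
     \ar@/_1.5pc/[ll]_{i^*} \ar@/^1.5pc/[ll]^{i^!} & &
  #3 \ar@/_1.5pc/[ll]_{j_!} \ar@/^1.5pc/[ll]^{j_*}
}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
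\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Recollement from two counits]
{Recollement for Differential Graded Algebras from two counits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J\o rgensen uses two modules to decide when the derived
category of a Differential Graded Algebra is a recollement of two
derived categories of the same kind.

This note gives a short proof based on K-projective resolutions.  Four
of the six functors are tensor and Hom functors.  The other two are
read off from the cones of the counits, and a single exact sequence
verifies the axioms.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent
Let $R$, $S$, and $T$ be Differential Graded Algebras (DGAs), and
write $\D(-)$ for the derived category of left DG modules.  Following
\cite{BBD}, a diagram
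\[
  \recollement{\D(S)}{\D(R)}{\D(T)}
\]
is called a recollement if each functor is left-adjoint to the one
below it and, roughly speaking, each object in the middle is assembled
from one object on either side.  The axioms are listed in definition
\ref{dfn:recollement}.

Building on K\"onig's work on rings \cite{Konig}, J\o rgensen
\cite{Jorgensen} determined which DG $R$-modules occur as
\[
  B = i_*(S) \quad \mbox{and} \quad C = j_!(T)
\]
in such a diagram.  They are those for which $B$ is self-compact, $C$
is compact, $B \in C^{\perp}$, and $B^{\perp} \cap C^{\perp} = 0$.
This is theorem \ref{thm:main} below, and the aim of this note is to
simplify its proof.

The idea is to treat $B$ and $C$ alike.  The same tensor-Hom
construction gives $(i_*,i^!)$ from $B$ and $(j_!,j^*)$ from $C$.  The
counits of these pairs already contain the two missing functors:
\begin{equation}
\label{equ:cones}
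  i^*X \cong i^! \Cone(j_!j^*X \to X), \qquad
  j_*V \cong \Cone(i_*i^!j_!V \to j_!V).
\end{equation}
Both adjunctions, both gluing triangles, and the full faithfulness of
$j_*$ then follow by making two substitutions in one exact sequence.

The argument relates to earlier work as follows.

First, in \cite{Jorgensen} the recollement is made from $C$ alone, and
$B$ is used afterwards to identify its left-hand term.  This takes the
Morita theory of Dwyer and Greenlees \cite{DwyerGreenlees}, in which
$C$ is dualized to obtain $j_*$, and a completion theorem of Miyachi
\cite[prop.\ 2.7]{Miyachi}.  Neeman--Thomason localization is also
invoked.  None of these is used here.  The reason is that $B$ supplies
$i^!$ from the outset, and then $j_*$ is a cone.

Secondly, the closest later treatment is that of Nicol\'as and
Saor\'in \cite[cors.\ 2.5 and 3.4]{NicolasSaorin}, who prove a more
general theorem; see also \cite[cor.\ 5.2.9]{Nicolas}.  They obtain
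aisles from Brown representability, pass from torsion torsionfree
triples to recollements, and identify the outer terms by Keller's
Morita theorem, using K-injective resolutions.  The proof below needs
no representability theorem, no theory of aisles, and no K-injective
resolutions.  Beyond elementary category theory, it relies only on the
textbook facts in setup \ref{set:facts}.

Finally, the individual devices are not new.  Proposition
\ref{pro:embedding} is Keller's d\'evissage argument
\cite[sec.\ 4]{Keller}, which was adapted to self-compact objects in
\cite[thm.\ 1.6]{Jorgensen}; the part needed is proved in full.  The
passage from $j_!$ to $j_*$ in \eqref{equ:cones} is a mutation in the
sense of Bondal and Kapranov \cite{BondalKapranov}.  Its counterpart
for torsion torsionfree triples is recorded in
\cite[sec.\ 2.1]{NicolasSaorin}, and cones of counits appear as
truncations in \cite[cor.\ 2.5]{NicolasSaorin}.  The easy implication
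of the theorem is proved much as in \cite{Jorgensen}.  The
contribution of this note is the direct route, proposition
\ref{pro:completion}, from the two counits to all the axioms.

Section \ref{sec:embedding} attaches an adjoint pair to a self-compact
DG module.  Section \ref{sec:completion} completes two adjoint pairs
to a recollement.  Section \ref{sec:criterion} deduces the theorem.

\section{Self-compact modules and embeddings}
\label{sec:embedding}

DGAs are taken over an arbitrary commutative ring.  No boundedness or
flatness is assumed.  Coproducts are indexed by sets, and
subcategories are full and closed under isomorphisms.

\begin{Definition}
Let $R$ be a DGA.  A triangulated subcategory of $\D(R)$ is localizing
if it is closed under coproducts and retracts.  For $P$ in $\D(R)$,
let $\langle P \rangle$ be the smallest localizing subcategory
containing $P$, and put
\[
  P^{\perp} = \{\, X \mid \Hom_{\D(R)}(P,\Sigma^n X) = 0
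                   \mbox{ for all } n \in \mathbb{Z} \,\}.
\]
Call $P$ compact if $\Hom_{\D(R)}(P,-)$ preserves all coproducts, and
self-compact if it preserves coproducts of objects of
$\langle P \rangle$.
\hfill $\Box$
\end{Definition}

\begin{Setup}
\label{set:facts}
The following standard facts will be used.
\begin{enumerate}

  \item  Each DG module over a DGA $A$ is quasi-isomorphic to a
  K-projective DG module $Q$ which is the union of DG submodules
  $0 = Q_0 \subseteq Q_1 \subseteq \cdots$, where each $Q_{n+1}/Q_n$
  is a direct summand of a direct sum of suspensions of $A$
  \cite[thm.\ 3.1]{Keller}.  Here K-projective means that the Hom
  complex $\Hom_A(Q,-)$ preserves acyclicity, and in this case
  $\Hom_{\D(A)}(Q,-) \cong \Coh^0\Hom_A(Q,-)$.

\smallskip

  \item  An adjoint of a triangulated functor is triangulated, with
  unit and counit commuting with suspension
  \cite[lem.\ 5.3.6]{Neeman}.
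\hfill $\Box$

\end{enumerate}
\end{Setup}

\begin{Remark}
\label{rmk:cohomology}
Let $F : \D(A) \to \D(R)$ be a triangulated functor with right-adjoint
$G$, and suppose $F(A) \cong P$.  Adjunction gives natural
isomorphisms
\[
  \Coh^n(GX) \cong \Hom_{\D(A)}(A,G\Sigma^n X)
             \cong \Hom_{\D(R)}(P,\Sigma^n X).
\]
In particular, $\Ker G = P^{\perp}$.
\hfill $\Box$
\end{Remark}

\begin{Proposition}
\label{pro:embedding}
Let $P$ be self-compact in $\D(R)$.  There exist a DGA $A$ and a fully
faithful triangulated functor $F : \D(A) \to \D(R)$ which has a
right-adjoint, takes values in $\langle P \rangle$, and satisfies
$F(A) \cong P$.
\end{Proposition}

\begin{proof}
Take $P$ to be K-projective and put $A = \Hom_R(P,P)^{\opp}$, so that
$P$ is a DG $R$-$A$-bimodule.  Put
\[
  F = P \LTensor_A -, \qquad G = \Hom_R(P,-).
\]
If $Q$ is K-projective over $A$, then the isomorphism
\[
  \Hom_R(P \otimes_A Q,-) \cong \Hom_A(Q,\Hom_R(P,-))
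\]
shows that $P \otimes_A Q$ is K-projective over $R$.  Taking $\Coh^0$
shows that $(F,G)$ is an adjoint pair.  Let $\eta$ be its unit.

Let $\sU$ consist of the $U$ in $\D(A)$ for which $FU$ lies in
$\langle P \rangle$ and $\eta_U$ is invertible.  It is enough to show
$\sU = \D(A)$.

The subcategory $\sU$ is triangulated and closed under retracts.  It
contains $A$, since $FA \cong P$ and $\eta_A : A \to \Hom_R(P,P)$ is
the identity of the underlying complex.  It is also closed under
coproducts.  Indeed, if the $U_{\lambda}$ lie in $\sU$, then
$F(\coprod U_{\lambda}) \cong \coprod FU_{\lambda}$ lies in
$\langle P \rangle$, and the unit at $\coprod U_{\lambda}$ is the
composite
\[
  \coprod U_{\lambda}
  \stackrel{\cong}{\longrightarrow} \coprod GFU_{\lambda}
  \longrightarrow G \Big( \coprod FU_{\lambda} \Big)
  \stackrel{\cong}{\longrightarrow} GF \Big( \coprod U_{\lambda} \Big).
\]
The middle arrow is bijective on cohomology by remark
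\ref{rmk:cohomology}, because $P$ is self-compact and the
$\Sigma^n FU_{\lambda}$ lie in $\langle P \rangle$.

Now let $Q$ be as in setup \ref{set:facts}(i).  By induction each
$Q_n$ is in $\sU$.  The exact sequence
\[
  0 \longrightarrow \bigoplus Q_n
  \xrightarrow{\; 1 - \mathrm{shift} \;} \bigoplus Q_n
  \longrightarrow Q \longrightarrow 0
\]
then puts $Q$ in $\sU$.  Hence $\sU = \D(A)$.
\end{proof}

\section{A completion result}
\label{sec:completion}

This section concerns arbitrary triangulated categories, which need
not have infinite coproducts.  The definition is that of
\cite[sec.\ 1.4]{BBD}.

\begin{Definition}
\label{dfn:recollement}
Six triangulated functors
\[
  \recollement{\sT'}{\sT}{\sT''}
\]
form a recollement when the following hold.
\begin{enumerate}

  \item  There are adjunctions $i^* \dashv i_* \dashv i^!$ and
  $j_! \dashv j^* \dashv j_*$.

\smallskip

  \item  The composite $j^*i_*$ is zero.

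\smallskip

  \item  The functors $i_*$, $j_!$, and $j_*$ are fully faithful.

\smallskip

  \item  For each $X$ in $\sT$, the counits and units fit into
  distinguished triangles
  \[
    i_*i^!X \to X \to j_*j^*X \to
    \quad \mbox{and} \quad
    j_!j^*X \to X \to i_*i^*X \to .
  \]

\end{enumerate}
\hfill $\Box$
\end{Definition}

\begin{Proposition}
\label{pro:completion}
Let $i_* : \sT' \to \sT$ and $j_! : \sT'' \to \sT$ be fully faithful
triangulated functors with right-adjoints $i^!$ and $j^*$.  If
\[
  j^*i_* = 0 \quad \mbox{and} \quad \Ker i^! \cap \Ker j^* = 0,
\]
then these four functors are part of a recollement.
\end{Proposition}

\begin{proof}
For each $X$ in $\sT$, complete the two counits to distinguished
triangles
\begin{gather}
\label{equ:p}
  i_*i^!X \longrightarrow X \stackrel{p_X}{\longrightarrow} X'
  \longrightarrow, \\
\label{equ:q}
  j_!j^*X \longrightarrow X \stackrel{q_X}{\longrightarrow} X''
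  \longrightarrow.
\end{gather}
Since $i_*$ and $j_!$ are fully faithful, $i^!$ inverts the first
counit and $j^*$ inverts the second.  Thus $i^!X' = 0$ and
$j^*X'' = 0$.  Moreover, $j^*p_X$ is invertible because $j^*i_* = 0$.

In particular, if $j^*X = 0$ then $X'$ lies in
$\Ker i^! \cap \Ker j^* = 0$, so $X \cong i_*i^!X$.  This applies to
the third term of \eqref{equ:q}, which can therefore be taken to be
$X'' = i_*U_X$ with $U_X$ in $\sT'$.

Apply $\Hom(-,Z)$ to \eqref{equ:q} and use the two given adjunctions.
The result is an exact sequence
\begin{multline}
\label{equ:sequence}
  \Hom(\Sigma j^*X,j^*Z) \longrightarrow
  \Hom(i_*U_X,Z) \xrightarrow{\; - \circ q_X \;}
  \Hom(X,Z) \\
  \xrightarrow{\; j^* \;} \Hom(j^*X,j^*Z) \longrightarrow
  \Hom(\Sigma^{-1}U_X,i^!Z),
\end{multline}
whose second term is isomorphic to $\Hom(U_X,i^!Z)$.  The third map is
the action of $j^*$ on morphisms, since $f$ composed with the counit
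of $X$ is adjoint to $j^*f$.

\medskip
\noindent
{\em Substitute $Z = i_*U$.}  Then $j^*Z = 0$, so
\eqref{equ:sequence} and the full faithfulness of $i_*$ give a
bijection
\[
  \Hom(U_X,U) \longrightarrow \Hom(X,i_*U),
  \qquad g \longmapsto i_*g \circ q_X,
\]
for each $U$ in $\sT'$.  This says that $i_*$ has a left-adjoint $i^*$
with $i^*X = U_X$ and unit $q_X$.  So \eqref{equ:q} is the second
triangle of definition \ref{dfn:recollement}(iv).

\medskip
\noindent
{\em Substitute $Z = Y'$}, where $Y$ is any object of $\sT$.  Then
$i^!Z = 0$, so \eqref{equ:sequence} gives a bijection
\[
  \Hom(X,Y') \longrightarrow \Hom(j^*X,j^*Y),
  \qquad f \longmapsto (j^*p_Y)^{-1} \circ j^*f,
\]
natural in $X$.  Thus $Y'$ represents $\Hom(j^*(-),j^*Y)$.  Each $V$
in $\sT''$ is isomorphic to an object $j^*Y$, namely for $Y = j_!V$.
Hence $j^*$ has a right-adjoint $j_*$.

By uniqueness of representing objects, there is an isomorphism
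$Y' \cong j_*j^*Y$ which turns the displayed bijection into the
adjunction.  The counit at $j^*Y$ corresponds to the image of
$1_{Y'}$, which is $(j^*p_Y)^{-1}$.  So the counit is invertible at
every object of $\sT''$, and $j_*$ is fully faithful.  The unit at $Y$
corresponds to the preimage of $1_{j^*Y}$, which is $p_Y$.  So
\eqref{equ:p} gives the first triangle of definition
\ref{dfn:recollement}(iv).

\medskip
Both $i^*$ and $j_*$ are triangulated by setup \ref{set:facts}(ii),
and all the axioms are now verified.
\end{proof}

\section{The recollement criterion}
\label{sec:criterion}

\begin{Theorem}[J\o rgensen]
\label{thm:main}
For a DGA $R$ and left DG $R$-modules $B$ and $C$, the following
conditions are equivalent.
\begin{enumerate}

  \item  There exist DGAs $S$ and $T$ and a recollement
  \[
    \recollement{\D(S)}{\D(R)}{\D(T)}
  \]
  with $i_*(S) \cong B$ and $j_!(T) \cong C$.

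\smallskip

  \item  As objects of $\D(R)$, the module $B$ is self-compact and $C$
  is compact, while $B \in C^{\perp}$ and
  $B^{\perp} \cap C^{\perp} = 0$.

\end{enumerate}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \hspace{0.5ex}
Remark \ref{rmk:cohomology} gives $\Ker i^! = B^{\perp}$ and
$\Ker j^* = C^{\perp}$.  So $B \in C^{\perp}$ follows from
$j^*i_* = 0$, and $B^{\perp} \cap C^{\perp} = 0$ follows from the
first triangle of definition \ref{dfn:recollement}(iv).

The functors $j^*$ and $i^*$ preserve coproducts, being left-adjoints.
Since $\Hom(C,-) \cong \Coh^0 j^*(-)$, the object $C$ is compact.
Also, $\Ker j^*$ is localizing and contains $B$, so it contains
$\langle B \rangle$.  By the second triangle, the unit
$X \to i_*i^*X$ is therefore invertible for $X$ in
$\langle B \rangle$.  For such $X$ there are natural isomorphisms
\[
  \Hom(B,X) \cong \Hom(i_*S,i_*i^*X) \cong \Coh^0(i^*X),
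\]
so $B$ is self-compact.

\medskip
\noindent
(ii) $\Rightarrow$ (i) \hspace{0.5ex}
Both $B$ and $C$ are self-compact.  Proposition \ref{pro:embedding}
gives DGAs $S$ and $T$ and fully faithful triangulated functors
\[
  i_* : \D(S) \longrightarrow \D(R), \qquad
  j_! : \D(T) \longrightarrow \D(R)
\]
with $i_*(S) \cong B$ and $j_!(T) \cong C$, and with right-adjoints
$i^!$ and $j^*$.  By remark \ref{rmk:cohomology},
\[
  \Ker i^! \cap \Ker j^* = B^{\perp} \cap C^{\perp} = 0.
\]
As $C$ is compact, $C^{\perp}$ is localizing.  It contains $B$, so
\[
  i_*(\D(S)) \subseteq \langle B \rangle \subseteq C^{\perp} = \Ker j^*.
\]
Proposition \ref{pro:completion} now gives the recollement.
\end{proof}

\begin{Remark}
The construction is explicit.  With $B$ and $C$ chosen K-projective,
the DGAs are $S = \Hom_R(B,B)^{\opp}$ and $T = \Hom_R(C,C)^{\opp}$,
and
\begin{align*}
  i_* & = B \LTensor_S -,  & j_! & = C \LTensor_T -, \\
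  i^! & = \RHom_R(B,-),    & j^* & = \RHom_R(C,-).
\end{align*}
The remaining functors are given on objects by \eqref{equ:cones},
because
\[
  i^*X = U_X \cong i^!X''
  \quad \mbox{and} \quad
  j_*V \cong j_*j^*j_!V \cong (j_!V)'.
\]
Since adjoints are unique, this is the same recollement as the one
built in \cite{Jorgensen}.
\hfill $\Box$
\end{Remark}

\begin{Remark}
In the proof of (ii) $\Rightarrow$ (i), self-compactness of $C$ was
enough except for showing $\langle B \rangle \subseteq C^{\perp}$.
The conditions of theorem \ref{thm:main} are therefore also equivalent
to the following one: $B$ and $C$ are both self-compact,
$\langle B \rangle \subseteq C^{\perp}$, and
$B^{\perp} \cap C^{\perp} = 0$.  Compare the characterization of
compact objects in \cite[sec.\ 2.4]{NicolasSaorin}.
\hfill $\Box$
\end{Remark}

\end{document}
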